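# Bispecial words and Christoffel words in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fici proved that the bispecial Sturmian words are exactly the maximal internal factors of Christoffel words, and asked for an extension to higher dimensions. We give one for the codings of straight segments in $\mathbb R^d$, that is, for the billiard language of the $d$-cube. We characterize the words that extend on each side by every letter, determine their two-sided extensions, and count them exactly. We also find the asymptotic number of strong bispecial words. To do so we prove that the number of billiard words of length $n$ is asymptotic to $c_dn^{3d-3}$, with an explicit constant; for example, $c_3=(\pi^2+6)/(24\pi^4)$. This sharpens the order-of-magnitude theorem of Bédaride and Hubert.

## 1. Introduction

Fix $d\ge2$ and the alphabet $A=\{1,\dots,d\}$. A point moving in $\mathbb R^d$ with constant velocity, all of whose components are positive, crosses the hyperplane $y_i=m$ at a time
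$$X_i(m)=x_i+\ell_i m,\qquad \ell_i>0 .$$
We call $X=(x_i,\ell_i)_{i\in A}\in\mathbb R^{2d}$ a *line*, and a pair $(i,m)\in A\times\mathbb Z$ a *crossing*. If all crossings occur at different times, reading their letters $i$ in time order gives a bi-infinite word.

Let $L_d$ be the set of finite factors of all these words, and let $N_d(n)$ count those of length $n$. By unfolding, $L_d$ is the language of the billiard in the $d$-cube, with parallel faces given the same letter. It is closed under reversal, and $L_2$ is the language of finite Sturmian words.

For $w\in L_d$, let $\lambda(w)$, $\rho(w)$ and $\tau(w)$ count the words of $L_d$ of the forms $aw$, $wb$ and $awb$, with $a,b\in A$. Following Cassaigne [8], put
$$\operatorname{ind}(w)=\tau(w)-\lambda(w)-\rho(w)+1.$$
The word $w$ is *bispecial* if $\lambda,\rho\ge2$, *fully bispecial* if $\lambda=\rho=d$, and *strong bispecial* if $\operatorname{ind}(w)>0$. For $d=2$, fully bispecial means bispecial, and strong bispecial means strictly bispecial ($\tau=4$).

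### Previous results

For $d=2$, there are $\phi(n+2)$ strictly bispecial words of length $n$ (de Luca and Mignosi [9]). They are the maximal internal factors of primitive Christoffel words (Berstel and de Luca [5]). Fici [10] proved that the bispecial words are the maximal internal factors of all Christoffel words. He deduced that there are $2(n+1)-\phi(n+2)$ of length $n$, and he determined the minimal forbidden words. It is also known that $N_2(n)\sim n^3/\pi^2$ [4, 11].

For $d\ge3$, the complexity in one generic direction is known [1, 2], and codings of segments between lattice points have been studied as finite billiard words [7]. For the whole language, the best result I know is that of Bédaride and Hubert [3]:
$$C_1n^{3d-3}\le N_d(n)\le C_2n^{3d-3}.$$
They prove it by relating bispecial words to generalized diagonals. The values $N_3(n)$ have been computed for $n\le30$ [12]. I know of no earlier version of Fici's theorem for $L_d$, and no proof that $N_d(n)/n^{3d-3}$ converges, for any $d\ge3$.

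### New results

Let $\mathbf p=(p_1,\dots,p_d)$ be a vector of positive integers and $\prec$ a total order on $A$. List the crossings $(i,m)$ with $0<m<p_i$ by increasing value of $m/p_i$, breaking ties by $\prec$. Their letters form a word $C(\mathbf p,\prec)$, which we call a *Christoffel core*. It codes the interior of the segment from $0$ to $\mathbf p$. For $d=2$, the two orders give the maximal internal factors of the lower and upper Christoffel words.

Let $\Gamma_{\mathbf p}$ be the graph on $A$ in which $ij$ is an edge when $\gcd(p_i,p_j)>1$. Ties occur exactly between adjacent letters. Orient each edge as $i\to j$ when $i\prec j$. Christoffel cores then correspond bijectively to pairs consisting of a vector $\mathbf p$ and an acyclic orientation of $\Gamma_{\mathbf p}$.

**Theorem 1.** *Let $d\ge2$.*

1. *A word is fully bispecial in $L_d$ if and only if it is a Christoffel core.*
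2. *Let $w=C(\mathbf p,\prec)$ and $a,b\in A$. Then $awb\notin L_d$ if and only if the oriented graph $\Gamma_{\mathbf p}$ has a directed path of positive length from $a$ to $b$. In that case $awb$ is a minimal forbidden word.*
3. *All $d^2$ words $awb$ lie in $L_d$ if and only if the $p_i$ are pairwise coprime, and this holds if and only if the core $w$ is a palindrome.*
4. *The number of fully bispecial words of length $n$ is $\sum_{p_1+\dots+p_d=n+d}\operatorname{ao}(\Gamma_{\mathbf p})$, where $\operatorname{ao}$ counts acyclic orientations.*

The case $d=2$ gives Fici's main theorem, his counting formula, and his description of the minimal forbidden words. For $d=3$, the sum in part 4 equals
$$6\binom{n+2}{2}-6\sum_{k=2}^{n+2}\phi(k)+\#\{\mathbf p \text{ pairwise coprime}: p_1+p_2+p_3=n+3\}.$$

Part 2 finds obstructions that no planar projection shows. For $\mathbf p=(2,6,3)$ and $1\prec2\prec3$, the core is $w=22312232$. The path $1\to2\to3$ forbids $1w3$, although all three two-letter projections of $1w3$ are Sturmian.

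Our other results involve a constant $c_d$. Let $G$ be a loopless multigraph on $A$ with $2d-2$ edges. Let $B$ be its signed edge–vertex incidence matrix, and let $B'$ be $B$ with one column deleted. For variables $t=(t_e)$ indexed by the edges, put
$$D_G(t)=\det\big(B'\mid \operatorname{diag}(t)B'\big).$$
Up to sign, this does not depend on the orientation or on the deleted column. It is homogeneous of degree $d-1$ and is unchanged when a constant is added to all $t_e$.

Laplace expansion gives $D_G=\sum_T\pm\prod_{e\in T}t_e$, summed over the spanning trees $T$ whose complement is a spanning tree. So $D_G\ne0$ exactly when $G$ is an edge-disjoint union of two spanning trees. Let $\mathcal G_d$ be the set of such multigraphs on $A$, and let $k(G)$ be the number of double edges of $G$. Define
$$c_d=\frac1{(3d-5)!}\sum_{G\in\mathcal G_d}\Big(\frac3{\pi^2}\Big)^{k(G)}\prod_{i\in A}(\deg_G i-2)!\int_{[0,1]^{2d-2}}|D_G(t)|\,\mathrm dt\;>0 .$$

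**Theorem 2.** *The number of strong bispecial words of $L_d$ of length at most $n$ is asymptotic to $(3d-3)\,c_d\,n^{3d-4}$.*

**Theorem 3.** *For every $d\ge2$, $N_d(n)\sim c_d\,n^{3d-3}$. In particular,*
$$N_3(n)\sim\frac{\pi^2+6}{24\pi^4}\,n^6 .$$

For $d\ge3$, we do not count the bispecial words that are neither fully bispecial nor strong.

Viewing words as cells of an arrangement follows Berstel and Pocchiola [6]. Determinants like $D_G$ are familiar from the rigidity theory of bar-and-body frameworks [15]. All implied constants may depend on $d$.

## 2. Words as convex cells

Fix $\mathbf p$, and put $n_i=p_i-1$ and $n=\sum n_i$. Call a crossing $(i,m)$ *inner* if $0<m<p_i$. Let $\Omega_{\mathbf p}$ be the set of lines $X$ for which there exist $s<s'$ with
$$X_i(0)<s<X_i(1),\qquad X_i(p_i-1)<s'<X_i(p_i)\qquad(i\in A).\tag{1}$$
This is an open convex polyhedron, being a projection of one.

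Let $\mathcal H_{\mathbf p}$ be the set of hyperplanes $X_i(m)=X_j(m')$ that meet $\Omega_{\mathbf p}$, where $i\ne j$ and both crossings are inner. A chamber of $\mathcal H_{\mathbf p}$ in $\Omega_{\mathbf p}$ records the order of the inner crossings. Lines with distinct crossing times are dense. Hence the chambers correspond bijectively to the words $w\in L_d$ with $|w|_i=n_i$ for all $i$. Write $P_w$ for the chamber of $w$; it is open and convex.

The $2d$ numbers $X_i(0),X_i(p_i)$ are linear coordinates on $\mathbb R^{2d}$. By (1), $awb\in L_d$ if and only if some $X\in P_w$ satisfies
$$X_a(0)>X_i(0)\quad(i\ne a),\qquad X_b(p_b)<X_j(p_j)\quad(j\ne b).\tag{2}$$
The two halves of (2) describe the one-sided extensions.

Change time affinely so that $s=0$ and $s'=1$. The coordinates $y_i=X_i^{-1}$ of the moving point then have the form
$$y_i(t)=n_it+(1-t)u_i+tv_i,\qquad u_i,v_i\in[0,1].\tag{3}$$
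So the labels $(m,m')$ of a hyperplane of $\mathcal H_{\mathbf p}$ lie within bounded distance of the segment from $(0,0)$ to $(n_i,n_j)$. Therefore
$$|\mathcal H_{\mathbf p}|=O(n).\tag{4}$$

## 3. Proof of Theorem 1

Put $f_i(t)=X_i(p_it)$, an affine function of $t$. In Steps 1 and 2, $w$ is fully bispecial and $p_i=|w|_i+1$.

**Step 1: $w$ lists the inner crossings by weakly increasing $m/p_i$.**

Fix $i\ne j$. By (2) and convexity, there are $X,X'\in P_w$ with $X_i(0)=X_j(0)$ and $X'_i(p_i)=X'_j(p_j)$. For $z=(m,m')$ put
$$g(z)=X_i(m)-X_j(m'),\quad g'(z)=X'_i(m)-X'_j(m'),\quad h(z)=\frac m{p_i}-\frac{m'}{p_j}.$$
These functions are affine. With $Z=(p_i,p_j)$, we have $g(0)=g'(Z)=h(0)=h(Z)=0$. Call $z$ inner if both its crossings are inner. At inner points, $g$ and $g'$ have the same nonzero sign.

Suppose some inner $z$ has $h(z)<0<g(z)$, and choose one with $h(z)$ minimal. Since $h(z)<0$, we have $2m<p_i$ or $2m'>p_j$.

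- If $2m<p_i$, put $z^*=2z$. Then $g(z^*)>0$, so (1) gives $X_j(2m')<X_i(2m)<X_j(p_j)$. Thus $z^*$ is inner.
- If $2m'>p_j$, put $z^*=2z-Z$. Then $g'(z^*)>0$, so (1) gives $X'_i(2m-p_i)>X'_j(2m'-p_j)>X'_i(0)$. Thus $z^*$ is inner.

In both cases $g(z^*)>0$ and $h(z^*)=2h(z)<h(z)$, a contradiction.

**Step 2: ties are broken by a total order.**

Suppose $k=\gcd(p_i,p_j)>1$. The ties between $i$ and $j$ are the points $(r/k)Z$ with $0<r<k$. Since $g(0)=0$, the function $g$ has the same sign at all of them. So the same letter, say $i$, comes first in all these ties.

Every line in $P_w$ therefore satisfies $f_i(r/k)<f_j(r/k)$ for $0<r<k$. Averaging over $r$ gives
$$f_i(1/2)<f_j(1/2)\quad\text{throughout }P_w.\tag{5}$$
Choose a line in $P_w$ whose $d$ values $f_i(1/2)$ are distinct, and order the letters by these values. For this order, $w=C(\mathbf p,\prec)$.

**Step 3: if $w=C(\mathbf p,\prec)$ and $b\preceq a$, then $awb\in L_d$.**

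Let $r_i$ be the rank of $i$ in the order. Choose $0<\eta<1/2$ so that every inner crossing has $m/p_i\in(\eta,1-\eta)$. Put
$$\delta_i(t)=\begin{cases}r_a+(r_i-r_a)(t-\eta)&\text{if } i\succ a,\\ r_i&\text{if } b\preceq i\preceq a,\\ r_b+(r_i-r_b)(1-\eta-t)&\text{if } i\prec b.\end{cases}$$
On $(\eta,1-\eta)$, these functions are strictly ordered according to $\prec$. So for small $\varepsilon>0$, the line with $f_i(t)=t+\varepsilon\delta_i(t)$ lies in $\Omega_{\mathbf p}$ and its inner crossings spell $w$. At $t=0$ the unique largest $\delta_i$ is $\delta_a$, and at $t=1$ the unique smallest is $\delta_b$. Hence $awb\in L_d$ by (2).

Taking $a=b$ shows that every core is fully bispecial. This proves part 1. Part 4 follows from the bijection with acyclic orientations.

**Step 4: the forbidden extensions.**

Suppose there is a directed path of positive length from $a$ to $b$. By (5), $f_a(1/2)<f_b(1/2)$ throughout $P_w$. But (2) would require $f_a(0)>f_b(0)$ and $f_a(1)>f_b(1)$. So $awb\notin L_d$. It is minimal forbidden because $aw,wb\in L_d$.

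Suppose instead that $a\ne b$ and there is no such path. Adding the arc $b\to a$ keeps the orientation acyclic, so some total order with $b\prec a$ defines the same core. Step 3 then gives $awb\in L_d$. This proves part 2.

By part 2, all $d^2$ extensions exist exactly when $\Gamma_{\mathbf p}$ has no edge. Reversing a core keeps $\mathbf p$ and reverses the orientation, so the same condition characterizes the palindromic cores. This proves part 3. ∎

## 4. Proof of Theorem 3

We express the number of chambers through lines that are determined by $2d-2$ pairs of simultaneous crossings. The main point, Lemma 5, is that almost none of these lines has an unexpected further pair.

### 4.1. Frames

A *form of type $ij$*, where $i<j$, is a linear form $X_i(m)-X_j(m')$ on $\mathbb R^{2d}$ with integer *labels* $m,m'$. A *coincidence* of a line $X$ is a form that vanishes at $X$. Its *time* is the common value $X_i(m)=X_j(m')$.

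A *frame* is a set $S$ of $2d-2$ linearly independent coincidences of some line $X$. Their common kernel is spanned by $X$ and the time-translation vector (all $x_i=1$, all $\ell_i=0$). So $S$ determines $X$ up to an increasing affine change of time.

We scale time so that the frequencies $\nu_i=1/\ell_i$ have sum $1$. A time interval of length $T$ then contains $T+O(1)$ crossings. Let $I(S)$ be the smallest closed interval containing the times of the forms in $S$, and let $\sigma(S)$ be its length.

The types of the forms in $S$ define a multigraph $G$ on $A$. It has no isolated vertex, since otherwise the kernel would have dimension at least $3$.

The group $\mathbb Z^d$ acts freely on frames by shifting the labels of each letter. We call its orbits *classes*. Number the edges of $G$, and choose an edge $e(i)$ at each vertex $i$. A class is then represented by forms
$$h_e=X_i(m_{e,i})-X_j(m_{e,j})\quad(e\text{ of type }ij),\qquad\text{with } m_{e(i),i}=0.$$
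The remaining labels make up a *label vector* $\mathbf m\in\mathbb Z^{3d-4}$. If $t_e$ is the time of $h_e$, then
$$m_{e,i}=\nu_i\,(t_e-t_{e(i)}).\tag{6}$$
In particular $|m_{e,i}|\le\sigma(S)$, so there are $O(n^{3d-4})$ classes with $\sigma\le2n$.

In the matrix of the forms $h_e$, column $x_i$ has entries $B_{e,i}$ and column $\ell_i$ has entries $B_{e,i}m_{e,i}$. Let $\Delta_v(\mathbf m)$ be the minor obtained by deleting the columns $x_v$ and $\ell_v$.

Under the substitution (6), column operations turn this matrix into $(B\mid\operatorname{diag}(t)B)$. The columns of $B$ sum to zero. Thus the forms are independent exactly when $D_G(t)\ne0$, and
$$\Delta_v(\mathbf m)=\pm D_G(t)\prod_{i\ne v}\nu_i.\tag{7}$$
It follows that $G\in\mathcal G_d$, so no edge has multiplicity above two. Each class has exactly $2^{k(G)}$ label vectors, since the two forms on a double edge can be exchanged.

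Call a frame *primitive* if, for every double edge $\{e,e'\}$ of type $ij$,
$$\gcd(m_{e,i}-m_{e',i},\;m_{e,j}-m_{e',j})=1.$$
Given $n$, call $S$ *clean* if every coincidence of its line within time $2n$ of $I(S)$ is a linear combination of the forms of $S$ of its own type. Both properties depend only on the class.

### 4.2. Almost all frames are clean

The first lemma is an elementary relative of the Ekedahl–Poonen sieve [13].

**Lemma 4.** *Let $F_1,\dots,F_r\in\mathbb Z[z_1,\dots,z_K]$ be nonzero and of degree at most one in each variable. Suppose each variable is absent from at least one $F_j$. Fix $0<\delta<1$, and choose $z$ uniformly from $\{-2n,\dots,2n\}^K$. With probability $1-o(1)$, all $F_j(z)$ are nonzero and their greatest common divisor is at most $n^\delta$.*

*Proof.* A fixed nonzero polynomial vanishes with probability $O(1/n)$. For the gcd we use induction on $K$. The case $K=0$ is trivial.

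Say $z_K$ is absent from $F_1$. Let $F_j^*$ be the coefficient of $z_K$ in $F_j$ if $z_K$ occurs in $F_j$, and let $F_j^*=F_j$ otherwise. The $F_j^*$ satisfy the hypotheses in $K-1$ variables. So with probability $1-o(1)$, we have $F_1\neq0$ and $g^*=\gcd_jF_j^*\le n^{\delta/2}$. Fix such $z_1,\dots,z_{K-1}$.

The integer $F_1$ has $n^{o(1)}$ divisors. Fix a divisor $q>n^\delta$. Suppose two values of $z_K$, differing by $u\ne0$, both make every $F_j$ divisible by $q$. Then $q\mid uF_j^*$ for all $j$. Hence $q\mid ug^*$, and $|u|\ge n^{\delta/2}$. So $q$ divides every $F_j$ with probability $O(n^{-\delta/2})$. Summing over $q$ finishes the proof. ∎

**Lemma 5.** *Only $o(n^{3d-4})$ classes with $\sigma\le2n$ are not clean.*

*Proof.* Fix $G\in\mathcal G_d$, put $\delta=1/(4d)$, and consider label vectors in $[-2n,2n]^{3d-4}$.

Each $\Delta_v$ is homogeneous of degree $d-1$ and has degree at most one in each variable. It is nonzero by (7), and it involves no label at the vertex $v$. After discarding $o(n^{3d-4})$ label vectors, we may therefore assume
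$$g:=\gcd_v\Delta_v(\mathbf m)\le n^\delta,\qquad|\Delta_1(\mathbf m)|\ge n^{d-1-\delta}.\tag{8}$$
The first bound is Lemma 4. The second holds because the volume of $\{z\in[-2,2]^{3d-4}:|\Delta_1(z)|\le\varepsilon\}$ tends to $0$ with $\varepsilon$.

Suppose such a frame is not clean, and let $h$ be an offending coincidence, of type $ij$. Its labels are $O(n)$. It vanishes on the kernel of the frame, so
$$h=\sum_e\omega_eh_e$$
for some rational vector $\omega$. By Cramer's rule, each $\Delta_v\omega_e$ is an integer of size $O(n^{d-1})$. By (8), each $g\omega_e$ is then an integer of size $O(n^{2\delta})$. Hence $\omega$ belongs to a set that depends only on $n$ and has size
$$O\big(n^{\delta}\cdot n^{2\delta(2d-2)}\big)=o(n).$$

By the choice of $h$, some edge with $\omega_e\ne0$ has an endpoint $v\notin\{i,j\}$. Comparing the coefficients of $x_v$ and $\ell_v$ gives
$$\sum_{e\ni v}B_{e,v}\,\omega_e=0,\qquad\sum_{e\ni v}B_{e,v}\,\omega_e\,m_{e,v}=0.$$
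By the first equation, at least two edges at $v$ have $\omega_e\neq0$, and one of them differs from $e(v)$. So for fixed $\omega$ and $v$, the second equation is a nontrivial linear condition on $\mathbf m$. It has $O(n^{3d-5})$ solutions. Summing over the $o(n)$ choices of $(\omega,v)$ proves the lemma. ∎

### 4.3. From words to frames

We use Zaslavsky's theorem [16]: a finite hyperplane arrangement cuts a nonempty open convex set $\Omega$ into $\sum_F|\mu(F)|$ chambers. Here $F$ runs over the flats (intersections of hyperplanes, including the whole space) that meet $\Omega$, and $\mu$ is the Möbius function.

A *basis* of $F$ is an independent set of hyperplanes of the arrangement with intersection $F$. By the broken circuit theorem [14, Lecture 4], $|\mu(F)|$ counts the bases that contain no broken circuit. We need three standard consequences.

- $|\mu(F)|$ is at most the number of bases of $F$.
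- $|\mu(F)|$ is multiplicative over direct sums.
- $|\mu(F)|$ equals $1$ for a single hyperplane, and $r-1$ for $r$ hyperplanes of total rank two.

Write $x_+=\max(x,0)$.

**Lemma 6.** *Summing over the primitive classes $S$,*
$$N_d(n)=\sum_S\,(n-\sigma(S))_++o(n^{3d-3}).$$

*Proof.* Apply Zaslavsky's theorem to $\mathcal H_{\mathbf p}$ in $\Omega_{\mathbf p}$, for each of the $O(n^{d-1})$ vectors with $\sum p_i=n+d$. A flat meeting $\Omega_{\mathbf p}$ contains a line $X$ and the time-translation vector, so its codimension is at most $2d-2$. By (4), the flats of smaller codimension contribute $O(n^{d-1}n^{2d-3})=O(n^{3d-4})$ in total.

Let $F$ have codimension $2d-2$. Its bases are frames. For large $n$, all inner crossings of its line lie in a time interval of length at most $2n$.

Suppose one basis of $F$ is clean. Then the hyperplanes containing $F$ split as a direct sum according to type. Each summand is either a single hyperplane, or has rank two and consists of $r\ge2$ hyperplanes. In the latter case the label pairs are consecutive integer points on a straight line, so exactly $r-1$ pairs of them have a primitive difference. Hence $|\mu(F)|$ equals the number of primitive bases of $F$.

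If no basis of $F$ is clean, both of these numbers are at most the number of bases, and all those bases are unclean.

Let $W(S)$ be the number of times the class of $S$ occurs as a basis, as $\mathbf p$ and $F$ vary. We have shown that
$$N_d(n)=\sum_{S\text{ primitive}}W(S)+O\Big(\sum_{S\text{ not clean}}W(S)\Big)+O(n^{3d-4}).\tag{9}$$

By (1), $W(S)$ counts the sets of $n$ crossings of the line of $S$ that consist of all crossings in some open interval containing $I(S)$. Indeed, choosing such a set is equivalent to choosing the shift of labels and the vector $\mathbf p$. In particular $W(S)\le n$, and $W(S)=0$ when $\sigma(S)>2n$ and $n$ is large.

List the crossings in time order, breaking ties arbitrarily. There are $(n-\sigma(S))_++O(1)$ blocks of $n$ consecutive crossings that contain all those in $I(S)$. Such a block is counted by $W(S)$ unless one of its ends separates two simultaneous crossings. Thus
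$$W(S)=(n-\sigma(S))_++O(\kappa(S)),$$
where $\kappa(S)\geq1$ is the number of coincidences within time $2n$ of $I(S)$.

Among the classes with $\sigma\le2n$, discard those that are not clean. Also discard those with $|m_{e,i}-m_{e',i}|<\sqrt n$ on some double edge. By Lemma 5 and a direct count, only $o(n^{3d-4})$ classes are discarded, and each has weight at most $n$.

In a remaining primitive class, the coincidences of a doubled type are spaced $|t_e-t_{e'}|\ge\sqrt n$ apart in time. Every other type contributes at most one to $\kappa$. So $\kappa=O(\sqrt n)$, and (9) gives the lemma. ∎

### 4.4. Counting primitive frames

Fix $G\in\mathcal G_d$. Let $\Sigma=\{\nu:\nu_i>0,\ \sum\nu_i=1\}$, with measure $\mathrm d\nu_1\cdots\mathrm d\nu_{d-1}$. Formula (6) defines a map
$$\Phi:\Sigma\times\{t\in\mathbb R^{2d-2}:t_1=0,\ D_G(t)\ne0\}\longrightarrow\mathbb R^{3d-4}.$$
It is injective, because the forms $h_e$, now with real labels, are independent and so determine the normalized line. The integer points of its image $U_G$ are exactly the label vectors of frames with graph $G$. The set $U_G$ is a semialgebraic cone, on which $\sigma=\max t_e-\min t_e$ is homogeneous of degree one.

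**Lemma 7.** *The absolute Jacobian of $\Phi$ is $|D_G(t)|\prod_i\nu_i^{\deg i-2}$.*

*Proof.* Drop the normalizations and consider the map of $\mathbb R^{4d-2}$ given by
$$\Psi(c,\nu,t)=\Big((m_{e,i}),\ \sum_i\nu_i,\ t_1\Big),\qquad m_{e,i}=c_i+\nu_it_e .$$
In the source, replace $c_i$ by $c_i+\nu_it_{e(i)}$ and $\nu_d$ by $\sum\nu_i$. In the target, replace $m_{e,i}$ by $m_{e,i}-m_{e(i),i}$ for $e\neq e(i)$. These changes have Jacobian $1$. After them, $\Psi$ preserves $d+2$ coordinates and acts by (6) on the others. So it suffices to compute the Jacobian of $\Psi$ where $\sum\nu_i=1$.

Put $\xi_i=\mathrm dc_i/\nu_i$ and $\zeta_i=\mathrm d\nu_i/\nu_i$. For $e$ of type $ij$,
$$\mathrm dm_{e,i}\wedge\mathrm dm_{e,j}=\nu_i\nu_j\,\theta_e\wedge(\xi_j+t_e\zeta_j+\mathrm dt_e),\qquad\theta_e=\xi_i-\xi_j+t_e(\zeta_i-\zeta_j).$$
By the definition of $D_G$,
$$\bigwedge_e\theta_e=\pm D_G(t)\bigwedge_{i<d}(\xi_i-\xi_d)\wedge(\zeta_i-\zeta_d).$$
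In all the remaining factors we may therefore replace $\xi_i,\zeta_i$ by $\xi_d,\zeta_d$. In particular, $\mathrm d\sum\nu_i$ becomes $\zeta_d$. The product of the remaining factors is
$$\zeta_d\wedge\mathrm dt_1\wedge\bigwedge_e(\xi_d+t_e\zeta_d+\mathrm dt_e)=\pm\,\xi_d\wedge\zeta_d\wedge\bigwedge_e\mathrm dt_e .$$
So the volume form pulls back to
$$\pm D_G(t)\prod_i\nu_i^{\deg i}\ \bigwedge_i(\xi_i\wedge\zeta_i)\wedge\bigwedge_e\mathrm dt_e.$$
Since $\xi_i\wedge\zeta_i=\nu_i^{-2}\,\mathrm dc_i\wedge\mathrm d\nu_i$, the lemma follows. ∎

The $2k(G)$ differences in the definition of primitivity involve disjoint pairs of labels. They are therefore part of a unimodular system of coordinates on $\mathbb Z^{3d-4}$. Coprime pairs have density $6/\pi^2$ in the dilates of any rectangle. So primitivity has density $(6/\pi^2)^{k(G)}$ in the dilates of any box in these coordinates.

The function $(1-\sigma)_+\mathbf 1_{U_G}$ is bounded and semialgebraic and has bounded support, so it is Riemann integrable. Each class has $2^{k(G)}$ label vectors. Hence $G$ contributes
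$$\Big(\frac3{\pi^2}\Big)^{k(G)}n^{3d-3}\int_{U_G}(1-\sigma)_+\,\mathrm d\mathbf m+o(n^{3d-3})$$
to the sum in Lemma 6. By Lemma 7, the integral equals
$$\int_\Sigma\prod_i\nu_i^{\deg i-2}\,\mathrm d\nu\ \cdot\int_{t_1=0}(1-\sigma)_+\,|D_G(t)|\,\mathrm dt .$$

The first factor is a Dirichlet integral. Since $\sum_i(\deg i-2)=2d-4$, it equals $\prod_i(\deg i-2)!\,/\,(3d-5)!$.

The second factor equals $\int_{[0,1]^{2d-2}}|D_G|$. Indeed, $(1-\sigma)_+$ is the measure of the set of common translations that carry all $t_e$ into $[0,1]$, and $D_G$ is invariant under these translations.

Summing over $G$ gives $N_d(n)\sim c_dn^{3d-3}$.

For $d=2$, the only graph is a double edge, and $|D_G|=|t_1-t_2|$ has integral $1/3$. This recovers $c_2=1/\pi^2$.

For $d=3$, there are three doubled paths, with degrees $2,4,2$. There are also three triangles with one doubled side, with degrees $3,3,2$. In each case the matrix is block triangular, and with a suitable numbering $|D_G|=|t_1-t_2|\,|t_3-t_4|$, which has integral $1/9$. Thus
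$$c_3=\frac1{24}\Big(3\cdot\frac9{\pi^4}\cdot\frac29+3\cdot\frac3{\pi^2}\cdot\frac19\Big)=\frac{\pi^2+6}{24\pi^4}.$$
This proves Theorem 3. ∎

## 5. Proof of Theorem 2

For $X\in P_w$, let $E^-(X)$ be the set of letters maximizing $X_i(0)$, and let $E^+(X)$ be the set of letters minimizing $X_i(p_i)$. Call $X$ a *diagonal* if both sets have at least two elements. The link between diagonals and bispecial words appears in [3]; we prove the form we need.

**Lemma 8.** *Every $w\in L_d$ has $\operatorname{ind}(w)\ge0$. The inequality is strict if and only if $P_w$ contains a diagonal.*

*Proof.* Form the bipartite graph whose vertices are the left and right extensions of $w$ and whose edges are its two-sided extensions. A generic segment in $P_w$ meets the hyperplanes $X_i(0)=X_j(0)$ and $X_i(p_i)=X_j(p_j)$ one at a time. By (2), the graph is therefore connected. So $\operatorname{ind}(w)$ is its cycle rank, which is nonnegative.

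If $P_w$ contains a diagonal, perturbing the coordinates $X_i(0),X_i(p_i)$ independently gives a $4$-cycle. Hence $\operatorname{ind}(w)>0$.

Suppose there is no diagonal. Partition $P_w$ into relatively open convex polyhedra according to the pair $(E^-,E^+)$. By Euler's relation, any such partition of an open convex polyhedron has $\sum(-1)^{\operatorname{codim}}=1$.

Apply this relation to each of the $\lambda$ open parts on which $E^-$ is a given singleton. It shows that the pieces with $|E^-|=1$ contribute $\lambda$ to the sum for $P_w$. Likewise, those with $|E^+|=1$ contribute $\rho$. Those with both properties contribute $\tau$. Every piece has at least one of the two properties, so $1=\lambda+\rho-\tau$. ∎

**Lemma 9.** *Only $o(n^{3d-5})$ strong bispecial words of length $n$ have $\lambda\ge3$ or $\rho\ge3$.*

*Proof.* We may assume $d\ge3$ and, by reversal, $\lambda\ge3$. For each such word $w$, choose a diagonal $X\in P_w$, distinct letters $a,a'\in E^-(X)$, distinct letters $b,b'\in E^+(X)$, and a letter $c\notin\{a,a'\}$ with $cw\in L_d$. There are boundedly many choices of these five letters, so we fix them.

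Normalize time so that
$$X_a(0)=X_{a'}(0)=0,\qquad X_b(p_b)=X_{b'}(p_{b'})=1.$$
For fixed $\mathbf p$, these equations define an affine space of dimension $2d-4$. In it, $k$ hyperplanes produce $O(1+k^{2d-4})$ sign patterns. By (4), each $\mathbf p$ therefore accounts for $O(n^{2d-4})$ words. Moreover, (3) holds with $(u,v)$ in the $(2d-4)$-dimensional cube
$$Q=\{(u,v)\in[0,1]^{2d}:u_a=u_{a'}=0,\ v_b=v_{b'}=1\}.$$

*Discarding exceptional vectors.* Fix small $\gamma,\eta>0$ with $1/\eta$ an integer, and let $n$ be large. Discard the $O(\gamma n^{d-1})$ vectors $\mathbf p$ with some $n_i<\gamma n$. Among the rest, discard the $o(n^{d-1})$ vectors for which some ratio $n_j/n_i$, $i\neq j$, lies within $n^{-1/2}$ of a fraction with denominator below $1/\eta$. Fix a remaining $\mathbf p$. From now on, implied constants may depend on $\gamma$ but not on $\eta$.

For $(u,v)\in Q$ and $i\ne j$, we have $y_j(X_i(m))=\alpha m+\beta$, where
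$$\alpha=\frac{n_j+v_j-u_j}{n_i+v_i-u_i}=\frac{n_j}{n_i}+O(1/n),\qquad\beta=u_j-\alpha u_i .$$
Dirichlet's approximation theorem gives a reduced fraction $r/q$ with $q\le\sqrt n$ and $|n_j/n_i-r/q|\le1/(q\sqrt n)$. By the choice of $\mathbf p$, we have $q\ge1/\eta$. Also $\alpha=r/q+O(q^{-2})$. Consequently:

$(*)$ Modulo $1$, any $q$ consecutive terms of the sequence $\alpha m+\beta$ are obtained from $q$ equally spaced points by moving each point by $O(1/q)$.

*Each small cube accounts for few words.* Divide $Q$ into cubes of side $\eta$. On one such cube, $\alpha$ varies by $O(\eta/n)$ and $\beta$ by $O(\eta)$. So a hyperplane $X_i(m)=X_j(m')$ of $\mathcal H_{\mathbf p}$ can meet the cube only if $|\alpha m+\beta-m'|=O(\eta)$ at its centre. By $(*)$, there are $O(\eta n)$ such hyperplanes. All the others have constant sign on the cube. Hence the chosen diagonals in one cube account for $O((\eta n)^{2d-4})$ words.

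*Few cubes are needed.* We claim that every chosen diagonal has $u_c=O(\eta)$. Since $aw,cw\in L_d$, convexity gives $X'\in P_w$ with $X'_a(0)=X'_c(0)$. For $(i,j)=(a,c)$, the sequences attached to $X$ and $X'$ have the forms $\alpha m+u_c$ and $\alpha'm$.

For $1\le m\le n_a$, these two numbers have the same integer part, namely the number of letters $c$ before the $m$-th letter $a$ of $w$. Taking $m=n_a$ gives $\alpha-\alpha'=O(1/n)$. By $(*)$, for some $1\le m\le q$ the fractional part of $\alpha m+u_c$ is $O(1/q)$. For this $m$,
$$\alpha'm\ge\alpha m+u_c-O(1/q).$$
So $u_c=O(1/q+q/n)=O(\eta)$, as claimed.

Thus only $O(\eta^{-(2d-5)})$ cubes contain chosen diagonals, and $\mathbf p$ accounts for $O(\eta n^{2d-4})$ words.

Summing over all $\mathbf p$, including the discarded ones, the number of words in the lemma is at most
$$\big(C\gamma+C_\gamma\eta+o(1)\big)\,n^{3d-5},$$
where $C$ depends only on $d$. Let $n\to\infty$, then $\eta\to0$, then $\gamma\to0$. ∎

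*Proof of Theorem 2.* Counting extensions gives Cassaigne's identity [8]:
$$\sum_{w\in L_d,\ |w|=n}\operatorname{ind}(w)=N_d(n+2)-2N_d(n+1)+N_d(n).$$
By Lemma 8, the sequence $N_d$ is convex. For $h=\lfloor\varepsilon n\rfloor$ this gives
$$\frac{N_d(n)-N_d(n-h)}h\le N_d(n+1)-N_d(n)\le\frac{N_d(n+h)-N_d(n)}h.$$
Applying Theorem 3 and letting $\varepsilon\to0$, we get $N_d(n+1)-N_d(n)\sim(3d-3)c_dn^{3d-4}$. Summing the identity therefore yields
$$\sum_{w\in L_d,\ |w|\le n}\operatorname{ind}(w)\sim(3d-3)\,c_d\,n^{3d-4}.$$

Only strong bispecial words contribute to this sum. Those with $\lambda=\rho=2$ contribute exactly $1$ each. By Lemma 9 there are $o(n^{3d-4})$ others, and each has index at most $(d-1)^2$. The theorem follows. ∎
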